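\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\lam}{\lambda}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}

\title{\Large\bf A short proof of the boundedness and blow-up theorems
for hyperbolic equations of Kirchhoff type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of all the main theorems of Chen, Sun, Xiu and Zhang on
invariant sets, boundedness, blow-up and vacuum regions for
\[
u_{tt}-\Big(a\int_\Omega|\nabla u|^2\,dx+b\Big)\Delta u=\lam u+|u|^{p-1}u .
\]
Their study of the Nehari manifold is replaced by one inequality, which follows
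from the intermediate value theorem. In the hardest case, $p=3$ and
$\lam>b\lam_1$, we reach the manifold by translating along the first
eigenfunction instead of rescaling. The proof then needs no compactness, and
$\lam$ need not be close to $b\lam_1$.\\[1.2ex]
\emph{AMS Subject Classification}: 35L20; 35L72; 35B44.\\[1ex]
\emph{Keywords}: Kirchhoff equation; potential well; Nehari manifold;
concavity method.
\end{abstract}

\section{Introduction}

Fix a smooth bounded domain $\Omega\subset\mathbb R^3$ and numbers $a,b>0$,
$p>1$, $\lam\in\mathbb R$. This paper concerns real-valued solutions of
\begin{equation}\label{eq}
\begin{cases}
u_{tt}-\big(a\int_\Omega|\nabla u|^2\,dx+b\big)\Delta u=\lam u+|u|^{p-1}u
   &\text{in }(0,T)\times\Omega,\\
u(0)=u_0,\quad u_t(0)=u_1&\text{in }\Omega,\\
u=0&\text{on }[0,T)\times\partial\Omega,
\end{cases}
\end{equation}
with $u_0\in H^2(\Omega)\cap H_0^1(\Omega)$ and $u_1\in H_0^1(\Omega)$.

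\subsection{Background}

When $a=0$, \eqref{eq} is a semilinear wave equation. Its solutions of low
energy are classified by the potential well method of Sattinger \cite{S} and
Payne and Sattinger \cite{PS}, together with Levine's concavity method
\cite{Le}. Liu \cite{Liu} studied vacuum regions, that is, regions which
solutions cannot enter. Gazzola and Squassina \cite{GS} and Wang \cite{Wa}
obtained blow-up at arbitrarily high energy.

When $a>0$, the nonlocal coefficient comes from Kirchhoff's model of a string
whose tension depends on its length. Chen, Sun, Xiu and Zhang \cite{CSXZ}
proved seven theorems on the dynamics of \eqref{eq}, extending work of Ikehata
and Okazawa on the case $p=3$, $\lam=0$. We refer to \cite{CSXZ} for this
history and for the local existence theory. Their proofs rest on a description
of the Nehari manifold along the rays $s\mapsto sv$, in the manner of Brown and
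Zhang \cite{BZ}. The delicate case is $p=3$, $\lam>b\lam_1$, where $\lam_1$ is
the first Dirichlet eigenvalue. There both the quadratic and the quartic part
of the potential energy can change sign, and a ray may miss the manifold. The
analysis of this case in \cite[Section 3.2]{CSXZ} takes $\lam$ close to
$b\lam_1$ and contains five arguments by weak compactness. Ramos Quoirin and
Silva \cite{RS} later treated the same Nehari manifold in an abstract
stationary setting, again by rays and weak compactness.

Here we prove all seven theorems. The simplifications are as follows.

(i) We need only one fact about the Nehari manifold, Lemma \ref{key}. For
$\lam>b\lam_1$ we prove it on the half-line $v+s\psi_1$, where $\psi_1$ is the
first eigenfunction. It reduces to finding a root of a quartic polynomial.

(ii) That lemma shows that a certain continuous function of time omits an
interval. This gives at once the invariance of the stable and unstable sets,
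the bound in the stable set, and the estimate needed for blow-up in the
unstable set. We do not have to separate the Nehari manifold from the origin
or bound the depth of the well from below.

(iii) The eleven blow-up conditions of \cite{CSXZ} are instances of the two
alternatives of one concavity lemma.

Section 2 states the results and says which ingredients are classical. Section
3 proves the inequality, and Section 4 deduces the theorems. Section 5, on
which no proof depends, checks that their hypotheses can be met.

\subsection{Notation and functionals}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $(\cdot,\cdot)$ for
the inner product of $L^2(\Omega)$. The first eigenfunction is normalized by
$\psi_1>0$ and $\|\psi_1\|_2=1$. For $2\le q\le6$ put
\begin{gather*}
S_q=\inf_{v\in H_0^1\setminus\{0\}}\frac{\|\nabla v\|_2^2}{\|v\|_q^2}>0,
\qquad \Lambda=S_4^2,\\
b_0=b-\frac{\max\{\lam,0\}}{\lam_1},\qquad
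\kappa=\|\psi_1\|_4^4-a\|\nabla\psi_1\|_2^4 .
\end{gather*}
On $H_0^1(\Omega)\cap L^{p+1}(\Omega)$ define the even functionals
\begin{align*}
Q(v)&=b\|\nabla v\|_2^2-\lam\|v\|_2^2,\\
J(v)&=\frac a4\|\nabla v\|_2^4+\frac12Q(v)-\frac1{p+1}\|v\|_{p+1}^{p+1},\\
I(v)&=a\|\nabla v\|_2^4+Q(v)-\|v\|_{p+1}^{p+1},
\end{align*}
and
\begin{equation}\label{G}
G(v)=J(v)-\frac{I(v)}{p+1}
=\frac{(p-3)a}{4(p+1)}\|\nabla v\|_2^4+\frac{p-1}{2(p+1)}Q(v).
\end{equation}
In particular $G=Q/4$ when $p=3$. The inequalities of Poincar\'e and Sobolev
give $Q(v)\ge b_0\|\nabla v\|_2^2$ and
\begin{equation}\label{lower}
J(v)\ge\varphi(\|\nabla v\|_2)\quad(p\le5),\qquad\qquad
G(v)\ge g(\|v\|_2^2)\quad(p\ge3),
\end{equation}
where
\begin{align*}
\varphi(s)&=\frac a4s^4+\frac{b_0}2s^2-\frac{s^{p+1}}{(p+1)S_{p+1}^{(p+1)/2}},\\
g(m)&=\frac{(p-3)a\lam_1^2}{4(p+1)}\,m^2+\frac{(p-1)(b\lam_1-\lam)}{2(p+1)}\,m .
\end{align*}
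The Nehari manifold, its two sides and the associated levels are
\begin{gather*}
\N=\{v\ne0:I(v)=0\},\qquad \N^+=\{I>0\}\cup\{0\},\qquad \N^-=\{I<0\},\\
d_p=\inf_{\N}J,\qquad\qquad d_3^-=\inf_{\N\cap\{Q<0\}}J\quad(p=3).
\end{gather*}
Potential wells are used in three cases, each with its own level $d$:
\[
\begin{array}{lll}
\text{Case A:}&p=3,\quad a<1/\Lambda,\quad \lam<b\lam_1,\qquad&d=d_3;\\[2pt]
\text{Case B:}&p=3,\quad \kappa<0,\quad \lam>b\lam_1,&d=d_3^-;\\[2pt]
\text{Case C:}&3<p<5,\quad \lam\le b\lam_1,&d=d_p.
\end{array}
\]
In each case the stable and unstable sets are $\W^\pm=\N^\pm\cap\{J<d\}$.

\section{Main results}

Throughout, as in \cite{CSXZ},
\[
u\in C([0,T);H^2\cap H_0^1)\cap C^1([0,T);H_0^1)\cap C^2([0,T);L^2)
\]
is a solution of \eqref{eq} with maximal existence time $T$. Its energy is
$E=\frac12\|u_1\|_2^2+J(u_0)$. We call $u$ \emph{bounded} if
$\sup_{0\le t<T}(\|u_t(t)\|_2+\|\nabla u(t)\|_2)<\infty$. Assertions about
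$u(t)$ are meant for all $t\in[0,T)$.

\subsection{Invariant sets}

\begin{thm}\label{T1}
In Case A, B or C, let $E<d$. If $u_0\in\W^+$, then $u(t)\in\W^+$. If
$u_0\in\W^-$, then $u(t)\in\W^-$.
\end{thm}

\subsection{The 4-sublinear case}

\begin{thm}\label{T2}
Let $1<p<3$. Then $u$ is bounded. If moreover $\lam<b\lam_1$, $E\le0$ and
$u_0\ne0$, then
\begin{equation}\label{v1}
\|\nabla u(t)\|_2\ge\Big(\frac{p+1}2\,b_0S_{p+1}^{(p+1)/2}\Big)^{1/(p-1)}.
\end{equation}
\end{thm}

\subsection{The asymptotically 4-linear case}

\begin{thm}\label{T3}
Let $p=3$. Each of the following conditions implies that $u$ is bounded:
\begin{itemize}
\item[$(H1)$] $a>1/\Lambda$;
\item[$(H2)$] $a=1/\Lambda$ and $\lam<b\lam_1$;
\item[$(H3)$] Case A holds, $u_0\in\W^+$ and $E<d_3$.
\end{itemize}
If $(H3)$ holds with $\kappa>0$ and $\lam\ge0$, then
\begin{equation}\label{rate}
\|u_t(t)\|_2^2\le\frac{(b\lam_1-\lam)^2}{2\kappa},\qquad
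\|\nabla u(t)\|_2^2\le\frac{\lam_1(b\lam_1-\lam)}{\kappa}.
\end{equation}
In particular both norms tend to zero, uniformly in $t$, as
$\lam\uparrow b\lam_1$.
\end{thm}

\begin{thm}\label{T4}
In Case A, each of the following conditions implies $T<\infty$:
\begin{itemize}
\item[$(h1)$] $E<0$;
\item[$(h2)$] $E=0$ and $(u_0,u_1)>0$;
\item[$(h3)$] $E<d_3$ and $u_0\in\W^-$;
\item[$(h4)$] $(u_0,u_1)>0$ and $\|u_0\|_2^2>4E/(b_0\lam_1)$.
\end{itemize}
Moreover, whenever $E\le0$ and $u_0\ne0$,
\begin{equation}\label{v2}
\|\nabla u(t)\|_2\ge\Big(\frac{2b_0\Lambda}{1-a\Lambda}\Big)^{1/2}.
\end{equation}
\end{thm}

\begin{thm}\label{T5}
In Case B, if $u_0\in\N^-$ and $E<d_3^-$, then $T<\infty$.
\end{thm}

\subsection{The 4-superlinear case}

\begin{thm}\label{T6}
In Case C, if $u_0\in\W^+$ and $E<d_p$, then $u$ is bounded.
\end{thm}

\begin{thm}\label{T7}
Let $p>3$. For $\lam\le b\lam_1$, each of the following conditions implies
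$T<\infty$:
\begin{itemize}
\item[$(a1)$] $E<0$;
\item[$(a2)$] $E=0$ and $(u_0,u_1)>0$;
\item[$(a3)$] $p<5$, $E<d_p$ and $u_0\in\W^-$;
\item[$(a4)$] $(u_0,u_1)>0$ and
$\|u_0\|_2^4>\dfrac{4(p+1)}{(p-3)a\lam_1^2}\,E$.
\end{itemize}
For $\lam>b\lam_1$, put
$h_0=\dfrac{(p-1)^2(\lam-b\lam_1)^2}{2(p-3)a\lam_1^2}$. Then each of the
following implies $T<\infty$:
\begin{itemize}
\item[$(b1)$] $E<-h_0/(2p+2)$;
\item[$(b2)$] $E=-h_0/(2p+2)$ and $(u_0,u_1)>0$.
\end{itemize}
Finally, in Case C, whenever $E\le0$ and $u_0\ne0$,
\begin{equation}\label{v3}
\|\nabla u(t)\|_2\ge\Big(\frac{p+1}4\,aS_{p+1}^{(p+1)/2}\Big)^{1/(p-3)}.
\end{equation}
\end{thm}

\subsection{Comments on the results}

1. \emph{Comparison with \cite{CSXZ}.} Each theorem above contains its
counterpart in the following table.
\begin{center}
\begin{tabular}{lccccccc}
\toprule
Theorem here&\ref{T1}&\ref{T2}&\ref{T3}&\ref{T4}&\ref{T5}&\ref{T6}&\ref{T7}\\
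Theorem in \cite{CSXZ}&2.1&2.2&2.4&2.6&2.8&2.9&2.10\\
\bottomrule
\end{tabular}
\end{center}
The condition $\kappa<0$ is (2.11) of \cite{CSXZ}. It is stated in their
Theorem 2.8, and enters Case B of their Theorem 2.1 through their Lemma 3.8,
which defines the number $\delta$ used there. We have omitted several
hypotheses that the proofs do not need. The main ones are
$\lam<b\lam_1+\delta$ in Case B and $(u_0,u_1)>0$ in $(a3)$. Note that $d_3^-$
can equal $-\infty$ for larger $\lam$ (see \cite[Theorem 1.3]{RS}). In that
event no data satisfy $E<d_3^-$.

2. \emph{Origin of the ingredients.} In Cases A and C, Lemma \ref{key} is the
usual scaling argument of potential well theory; compare \cite{IMN},
\cite[Section 3]{DKK} and \cite[Corollary 3.6]{CSXZ}. Lemma \ref{blow} is
Levine's argument \cite{Le}, and its second alternative follows the idea of
\cite{GS,Wa}. The energy estimates, including the use of $\psi_1$ as a test
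function for \eqref{rate}, are those of \cite{CSXZ}. In Case B, the inequality
of Lemma \ref{key} corresponds to \cite[Lemma 3.11(3)]{CSXZ}; what we believe
to be new is its proof. Moving along the negative eigenspace is familiar in
other indefinite problems, for instance in the generalized Nehari method
\cite{SW}.

\section{An inequality for the Nehari manifold}

\begin{lem}\label{key}
In Case A, B or C, if $v\ne0$ and $I(v)\le0$, then $G(v)\ge d$.
\end{lem}

Since $J=G$ on $\N$, the idea is to move $v$ onto $\N$ without increasing $G$.

\begin{proof}[Proof in Cases A and C]
We have
\[
I(sv)=s^2Q(v)+as^4\|\nabla v\|_2^4-s^{p+1}\|v\|_{p+1}^{p+1}.
\]
This is positive for small $s>0$, because $Q(v)>0$ in Case A, while $Q(v)\ge0$
and $p>3$ in Case C. Hence $sv\in\N$ for some $s\in(0,1]$. Both terms on the
right of \eqref{G} are nonnegative, so $d\le J(sv)=G(sv)\le G(v)$.
\end{proof}

\begin{proof}[Proof in Case B]
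The function $I(s\psi_1)=(b\lam_1-\lam)s^2-\kappa s^4$ has a positive root, at
which $J(s\psi_1)=Q(s\psi_1)/4<0$. Thus $d<0$, and since $G=Q/4$ we may assume
$Q(v)<0$. Replacing $v$ by $-v$ if necessary, we may also assume
$(v,\psi_1)\ge0$. As $(\nabla v,\nabla\psi_1)=\lam_1(v,\psi_1)$, for every
$s\ge0$ we have
\[
Q(v+s\psi_1)=Q(v)-(\lam-b\lam_1)\big(2s(v,\psi_1)+s^2\big)\le Q(v)<0 .
\]
Now $s\mapsto I(v+s\psi_1)$ is a quartic polynomial with leading coefficient
$-\kappa>0$ and constant term $I(v)\le0$. It therefore has a root $s\ge0$. For
this root, $w=v+s\psi_1$ belongs to $\N\cap\{Q<0\}$, and
\[
d\le J(w)=\tfrac14Q(w)\le\tfrac14Q(v)=G(v).\qedhere
\]
\end{proof}

\section{Proofs of the main results}

\subsection{Energy identity, invariant sets and concavity}

Since $H^2(\Omega)\subset L^\infty(\Omega)$, the regularity of $u$ allows us to
multiply \eqref{eq} by $u_t$ or by $u$ and integrate over $\Omega$. The first
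choice gives
\begin{equation}\label{energy}
\tfrac12\|u_t\|_2^2+J(u)=E .
\end{equation}
The second, combined with \eqref{G} and \eqref{energy}, shows that
$M(t)=\|u(t)\|_2^2$ satisfies
\begin{equation}\label{virial}
M''=2\|u_t\|_2^2-2I(u)=(p+3)\|u_t\|_2^2+2(p+1)\big(G(u)-E\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{energy}, $J(u(t))\le E<d$. Lemma \ref{key} gives $J=G\ge d$ on $\N$,
so $u(t)\notin\N$. Hence at each time one of the following holds, the
inequalities coming from \eqref{G}, \eqref{energy} and Lemma \ref{key}:
\begin{align}
u(t)&\in\W^+\quad\text{and}\quad \tfrac12\|u_t(t)\|_2^2+G(u(t))\le E;
\label{in}\\
u(t)&\in\W^-\quad\text{and}\quad G(u(t))\ge d.\label{out}
\end{align}
The continuous function $t\mapsto G(u(t))$ thus omits the interval $(E,d)$. So
the alternative that holds at $t=0$ holds for all $t$.
\end{proof}

The other theorems follow from \eqref{in}, \eqref{out} and the next two lemmas.

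\begin{lem}\label{en}
Let $p\le5$.
\begin{itemize}
\item[\rm(i)] If $\varphi(s)\to+\infty$ as $s\to\infty$, then $u$ is bounded.
\item[\rm(ii)] If $\varphi>0$ on $(0,\rho)$, $E\le0$ and $u_0\ne0$, then
$\|\nabla u(t)\|_2\ge\rho$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{lower} and \eqref{energy},
$\frac12\|u_t\|_2^2+\varphi(\|\nabla u\|_2)\le E$. This gives (i). In (ii) it
shows that the continuous function $\|\nabla u(t)\|_2$, which is positive at
$t=0$, omits $(0,\rho)$.
\end{proof}

\begin{lem}\label{blow}
Let $p\ge3$. Then $T<\infty$ under either of the conditions
\begin{itemize}
\item[\rm(I)] $\inf_{0\le t<T}G(u(t))>E$;
\item[\rm(II)] $(u_0,u_1)>0$, and $g(m)\ge E$ for all $m\ge\|u_0\|_2^2$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose $T=\infty$. We claim that $M'>0$ and $G(u)\ge E$ on some half-line
$[t_0,\infty)$. Under (I) this is clear, since \eqref{virial} bounds $M''$
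below by a positive constant. Under (II), $M'(0)>0$. On any interval $[0,t_1]$
where $M'\ge0$ we have $M\ge M(0)$, hence $G(u)\ge g(M)\ge E$ and $M''\ge0$, so
that $M'(t_1)\ge M'(0)$. Thus $M'$ has no first zero, and the claim holds with
$t_0=0$.

On $[t_0,\infty)$ we have $M>0$, because $M'=2(u,u_t)\ne0$. Put
$\alpha=(p-1)/4$. By \eqref{virial} and the Cauchy--Schwarz inequality,
\[
MM''\ge(p+3)\|u\|_2^2\|u_t\|_2^2\ge(1+\alpha)(M')^2 ,
\]
that is, $(M^{-\alpha})''\le0$. So $M^{-\alpha}$ is positive and concave on a
half-line and has negative derivative, which is impossible.
\end{proof}

\subsection{The 4-sublinear case}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $p+1<4$, Lemma \ref{en}(i) applies. If $\lam<b\lam_1$, then $b_0>0$.
Discarding the term $as^4/4$ shows that $\varphi>0$ on $(0,\rho)$, where $\rho$
is the right side of \eqref{v1}. Apply Lemma \ref{en}(ii).
\end{proof}

\subsection{The asymptotically 4-linear case}

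For $p=3$ and $s,m\ge0$,
\[
\varphi(s)=\frac{b_0}2s^2+\frac14\Big(a-\frac1\Lambda\Big)s^4,\qquad
g(m)=\frac{b\lam_1-\lam}4\,m\ge\frac{b_0\lam_1}4\,m .
\]

\begin{proof}[Proof of Theorem \ref{T3}]
Under $(H1)$ or $(H2)$, Lemma \ref{en}(i) applies. Under $(H3)$, \eqref{in}
gives
\begin{equation}\label{H3}
\frac12\|u_t\|_2^2+\frac{b_0}4\|\nabla u\|_2^2\le E<d_3,
\end{equation}
so $u$ is bounded. Now let $\kappa>0$ and $\lam\ge0$, and put
$\varepsilon=b\lam_1-\lam=b_0\lam_1$. Then
$w=\sqrt{\varepsilon/\kappa}\,\psi_1$ lies in $\N$, so
$d_3\le J(w)=\varepsilon^2/(4\kappa)$. Inserting this in \eqref{H3} gives
\eqref{rate}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T4} and \ref{T5}]
We use Lemma \ref{blow}. Under $(h3)$, and under the hypotheses of Theorem
\ref{T5}, \eqref{out} holds for all $t$ and gives (I). In Case A we have
$G\ge0$ and $g\ge0$, so $(h1)$ gives (I) and $(h2)$ gives (II). Under $(h4)$,
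$g(m)\ge b_0\lam_1\|u_0\|_2^2/4>E$ for $m\ge\|u_0\|_2^2$, which is (II).
Finally, in Case A, $\varphi$ is positive between $0$ and the right side of
\eqref{v2}, so Lemma \ref{en}(ii) proves \eqref{v2}.
\end{proof}

\subsection{The 4-superlinear case}

\begin{proof}[Proof of Theorem \ref{T6}]
Since $Q\ge0$, \eqref{G} and \eqref{in} give
\[
\frac12\|u_t\|_2^2+\frac{(p-3)a}{4(p+1)}\|\nabla u\|_2^4\le E.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T7}]
The minimum of the quadratic $g$ on $[0,\infty)$ is $0$ if $\lam\le b\lam_1$,
and $-h_0/(2p+2)$ if $\lam>b\lam_1$. By \eqref{lower}, $(a1)$ and $(b1)$
therefore give (I) of Lemma \ref{blow}, while $(a2)$ and $(b2)$ give (II).
Condition $(a3)$ gives (I) by \eqref{out}. Condition $(a4)$ gives (II), because
\[
g(m)\ge\frac{(p-3)a\lam_1^2}{4(p+1)}\|u_0\|_2^4>E
\qquad\text{for }m\ge\|u_0\|_2^2 .
\]
In Case C we have $b_0\ge0$. Discarding the term $b_0s^2/2$ shows that
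$\varphi>0$ on $(0,\rho)$, where $\rho$ is the right side of \eqref{v3}. Apply
Lemma \ref{en}(ii).
\end{proof}

\section{Compatibility of the assumptions}

The proofs are now complete. As in \cite{CSXZ}, we close by checking that the
theorems are not vacuous. The facts below are known; see also \cite{BZ,RS}. We
write $R(v)=a\|\nabla v\|_2^4-\|v\|_4^4$.

\begin{prop}\label{levels}
In Cases A and C, $d>0$. In Case B, $d>-\infty$ if $\lam$ is close enough to
$b\lam_1$.
\end{prop}

\begin{proof}
In Cases A and C, every $v\in\N$ satisfies
\[
b_0\|\nabla v\|_2^2+a\|\nabla v\|_2^4\le S_{p+1}^{-(p+1)/2}\|\nabla v\|_2^{p+1}.
\]
Hence $\|\nabla v\|_2$, and with it $J(v)=G(v)$, has a positive lower bound on
$\N$.

In Case B let $K_\lam=\{v\in H_0^1:\|v\|_2=1,\ b\|\nabla v\|_2^2\le\lam\}$. By
Rellich's theorem, $K_\lam$ is weakly compact and $R$ is weakly lower
semicontinuous on it. As $\lam\downarrow b\lam_1$, these sets decrease to
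$\{\pm\psi_1\}$, where $R=-\kappa>0$. The nested weakly compact sets
$K_\lam\cap\{R\le0\}$ are therefore empty for $\lam$ near $b\lam_1$, and then
$r=\min_{K_\lam}R>0$. If $v\in\N$ and $Q(v)<0$, it follows that
\[
r\|v\|_2^4\le R(v)=-Q(v)\le(\lam-b\lam_1)\|v\|_2^2 .
\]
Thus $J(v)=Q(v)/4\ge-(\lam-b\lam_1)^2/(4r)$.
\end{proof}

\emph{Data for blow-up.} Let $p>3$, or $p=3$ and $a<1/\Lambda$. Choose
$0\ne v\in C_c^\infty(\Omega)$, with $R(v)<0$ if $p=3$; this is possible by
density. Then $I(kv)$ and $J(kv)$ tend to $-\infty$ as $k\to\infty$. Given
$e\in\mathbb R$, take $k$ large and
\[
u_0=kv,\qquad u_1=\sqrt{2\big(e-J(u_0)\big)}\;v/\|v\|_2 .
\]
These data have $E=e$, $I(u_0)<0$ and $(u_0,u_1)>0$, and $\|u_0\|_2$ is as
large as we wish. Suitable values of $e$ therefore realize every condition on
the data in Theorems \ref{T4} and \ref{T7}, and in Theorem \ref{T5} whenever
$d_3^->-\infty$.

\emph{Data in the stable set.} In Cases A and C, sufficiently small data
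satisfy $E<d$ and $G(u_0)<d$, because $d>0$. Lemma \ref{key} then gives
$u_0\in\W^+$.

\emph{Data for \eqref{v1}.} Fix $0\ne v\in C_c^\infty(\Omega)$ and $k$ so large
that $\frac12Q(kv)<\frac1{p+1}\|kv\|_{p+1}^{p+1}$. Then $u_0=kv$ and $u_1=0$
have $E<0$ for all small $a>0$.

\end{document}
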